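# Optimal Verification Schemes for Frequency-Based Functions on Data Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *frequency-based function* of a data stream is a sum $\sum_j g(f_j)$, where $f_j$ is the frequency of item $j$ in a universe of size $n$. We consider computing such a function exactly in the *annotated data streaming model*, in which a space-bounded verifier reads the stream and then checks one message from an untrusted prover. For streams of length $O(n)$, the best known scheme, due to Ghosh (FSTTCS 2020), uses $O(n^{2/3}\log n)$ bits of both proof and space. The known lower bound is $\Omega(\sqrt n)$.

We close this gap up to polylogarithmic factors, along the entire tradeoff curve. Whenever $hv\ge m+n$, every frequency-based function on turnstile streams of length $m$ has a perfectly complete scheme with proof length $\tilde O(h)$ and space $\tilde O(v)$. This settles the cost of the number of distinct elements, the maximum frequency, and multiset inclusion at $\tilde\Theta(\sqrt n)$. The verifier runs a merge-and-reduce algorithm on polynomially encoded data, arranged so that degrees grow only additively.

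For streams of unbounded length whose frequency vector has $\ell_1$-norm $O(n)$, we obtain cost $\tilde O(n^{3/5})$. This improves to the optimal $\tilde O(\sqrt n)$ if the prover may send a short random seed before the stream.

## 1 Introduction

Checking an answer can take far less memory than finding it. Consider a client (Verifier) who sees a long stream once and a server (Prover) who stores all of it. Prover reports some statistic of the stream, with a proof, and Verifier uses a small private summary to decide whether to believe her. Chakrabarti, Cormode, McGregor, and Thaler [CCMT14] formalized this as the *annotated data streaming model*. Its algorithms, called *schemes*, are measured by their proof length $h$ and their space usage $v$.

Many basic statistics have the form $G(\mathbf f)=\sum_{j=1}^n g(f_j)$ or reduce to it. Examples are the frequency moments $F_k$, the number of distinct elements $F_0$, and the maximum frequency $F_\infty$ [AMS99]. When $g$ is a polynomial of small degree, the optimal tradeoff $hv=\tilde\Theta(n)$ is known [CCMT14]. For general $g$, the same paper achieved $h,v=O(n^{2/3}\log^{4/3}n)$ on streams of length $O(n)$, and Ghosh [Gho20] improved this to $O(n^{2/3}\log n)$. Ghosh asked whether $\tilde O(\sqrt n)$ is achievable, even for $F_0$ or $F_\infty$, and even if Prover knows the stream in advance.

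We show that it is achievable for every $g$, with a proof that is sent only after the stream ends.

### 1.1 Setup and Terminology

A *turnstile stream* is a sequence of updates $(j,\Delta)\in[n]\times\mathbb Z$. The frequency $f_j$ is the sum of the updates to item $j$. We assume that $|\Delta|\le n^{O(1)}$, and that the final frequencies satisfy $|f_j|\le F$ for a known $F=n^{O(1)}$. As in earlier work, $g$ takes nonnegative integer values of size $n^{O(1)}$ on this range. Verifier can query $g$ freely.

We use the model of [Gho20]. Verifier reads the stream using private randomness. He then reads a help message, also as a stream, and outputs a value or rejects. The message depends on the input but not on his randomness.

- A scheme is *perfectly complete* if the honest message always leads to the output $G(\mathbf f)$.
- It has *soundness error* $\varepsilon$ if, for every input and every message, an incorrect value is output with probability at most $\varepsilon$.

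An *$[h,v]$-scheme* uses $\tilde O(h)$ bits of help and $\tilde O(v)$ bits of space, where $\tilde O$ hides factors polynomial in $\log n$.

Only Theorem 1.2(b) uses a more permissive model. A *seeded* scheme lets Prover also send $\mathrm{polylog}(n)$ bits before the stream. An honest Prover chooses these bits at random, while soundness must hold for every choice. Seeded schemes are online schemes in the sense of [CCGT14]. In a *prescient* scheme, the initial message may depend on the whole stream.

### 1.2 Our Results and Techniques

**Results.** Our main theorem is proved in Section 3.3.1.

**Theorem 1.1.** *Let $h,v$ be positive integers with $hv\ge m+n$. Every frequency-based function has an $[h,v]$-scheme on turnstile streams of length at most $m$. The scheme is perfectly complete and has soundness error $1/\mathrm{poly}(n)$. In particular, there is a $[\sqrt n,\sqrt n]$-scheme when $m=O(n)$.*

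For $m=O(n)$, this is optimal up to polylogarithmic factors at every point of the tradeoff, by the lower bound recalled in Section 1.3.

Ghosh also treats streams of arbitrary length with $\|\mathbf f\|_1=O(n)$, at cost $O(n^{2/3}\log n)$ and with completeness and soundness errors $1/3$. We improve that result in Section 3.3.2.

**Theorem 1.2.** *Let $hv\ge W+n$, and consider turnstile streams of any length with $\|\mathbf f\|_1\le W$. Every frequency-based function has the following schemes, each with soundness error $1/\mathrm{poly}(n)$.*

*(a) A perfectly complete $[h,v^{3/2}]$-scheme. For $W=O(n)$, this gives an $[n^{3/5},n^{3/5}]$-scheme.*

*(b) A seeded $[h,v]$-scheme with completeness error $1/\mathrm{poly}(n)$, and a perfectly complete prescient $[h,v]$-scheme.*

**Corollary 1.3.** *On streams of length $O(n)$, each of $F_0$, $F_\infty$, and multiset inclusion has a perfectly complete $[h,v]$-scheme whenever $hv\ge n$. For each, the least possible sum of proof length and space is $\tilde\Theta(\sqrt n)$.*

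**Techniques.** The earlier schemes list the items of frequency above a threshold $T$ and treat $g$ as a polynomial of degree $O(T)$ on the remaining items. This requires $h\gtrsim n/T$ and $hv\gtrsim nT$, which balance at $n^{2/3}$.

We also arrange the items in $h$ rows and let Prover send a polynomial $P$ whose value at $x$ is the contribution of row $x$. Verifier must evaluate $P$ at a secret point. Two ideas keep its degree at $\tilde O(h)$.

The first is that *space can be exchanged for degree, separately for each stored quantity*. Suppose we split the rows into $k$ groups and interpolate a quantity within each group. This takes $k$ stored values instead of one, but the degree drops from $h$ to $h/k$. The groups can be glued together later at an additive cost in degree.

The second idea applies this at all scales of time. The effect of $t$ updates on a row can be described by a list of $O(t)$ entries. We store such lists in about $v/t$ groups of rows, so the space is $\tilde O(v)$ and the degree is $\tilde O(th/v)$. Lists for consecutive parts of the stream are merged by a rule under which their degrees essentially *add*. The degree therefore stays proportional to $t$, and reaches $\tilde O(h)$ at $t\approx v$.

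For Theorem 1.2 the sketch must be linear. There the first idea, combined with Witt polynomials, gives access to a counter modulo $2^\ell$ in space $\tilde O(2^\ell)$. Hashing shows that only $\tilde O(v/2^\ell)$ such counters are needed at scale $2^\ell$.

### 1.3 Related Work

The closest results are the two schemes already mentioned [CCMT14, Gho20]. Using Klauck's bound for set disjointness [Kla03], the authors of [CCMT14] showed that $F_0$, $F_\infty$, and multiset inclusion require $hv=\Omega(n)$ on streams of length $O(n)$. This holds even for prescient schemes.

Better upper bounds were known in stronger models. Gur and Raz [GR13] obtain $hv=\tilde O(n)$ for $F_0$ when the parties share trusted public randomness. Many rounds of interaction bring the cost of $F_0$ down to polylogarithmic [CTY11, KP14]. The schemes of [CCGT14] address streams that are sparse relative to the universe, and that paper is our source for the idea of a seed chosen by Prover.

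We use several established tools. The final check is the one-message form of sum-check [LFKN92, AW09], and listing a few exceptional items follows [CCMT14, CTY11, Gho20]. Nonlinear sketches appear in annotated graph streams in [Tha16, CGT20]. The merge-and-reduce schedule is due to Bentley and Saxe [BS80], and computing on values packed into a polynomial is familiar from secure computation [FY92].

Theorem 1.2 additionally uses Witt's polynomials [Wit37], modulus-amplifying polynomials [BT94], Count-Min hashing [CM05], and the hash families of Kautz and Singleton [KS64]. Its bit-by-bit decoding resembles Kitaev's phase estimation [Kit95].

## 2 Preliminaries

We may assume $h,v\le n$. If $v>n$, Verifier stores $\mathbf f$. If $h>n$, Prover sends $\mathbf f$ and Verifier checks a fingerprint. In particular, $m,W\le n^2$. We write $\mathbb I\{\cdot\}$ for an indicator. Verifier always rejects messages that are malformed or too long.

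Let $\mathbb F=\mathbb F_q$, where $q=\Theta(n^c)$ is prime and $c$ is a sufficiently large constant. We identify the rows $[h]$ with distinct elements of $\mathbb F$. For $x\in S\subseteq[h]$, the Lagrange polynomial

$$\delta_{x,S}(X)=\prod_{x'\in S\setminus\{x\}}\frac{X-x'}{x-x'}$$

has degree $|S|-1$. It equals $1$ at $x$ and $0$ on the rest of $S$.

For an array $z$ with $h$ rows, put $\tilde z(X,y)=\sum_x z(x,y)\,\delta_{x,[h]}(X)$. This is linear in $z$. Hence, for a fixed $r$, Verifier can maintain $\tilde z(r,y)$ under updates using one field element per column. Two distinct polynomials of degree at most $d$ agree at a uniformly random $r\in\mathbb F$ with probability at most $d/q$.

**Fact 2.1** (Sum-check scheme; see [CCMT14]). *Let $hv\ge n$. Suppose $z^1,\dots,z^k\in\mathbb F^n$ are given by interleaved updates, and $\Psi$ is a polynomial of degree $d$ with $\Psi(0)=0$. Then $\sum_j\Psi(z^1_j,\dots,z^k_j)$ has a perfectly complete $[dh,kv]$-scheme with soundness error at most $dh/q$.*

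Indeed, shape each vector as an $h\times v$ array. Prover sends $\sum_y\Psi(\tilde z^1(X,y),\dots,\tilde z^k(X,y))$. Verifier tests this polynomial at $r$ and sums it over the rows.

We also need a way to distribute items among rows.

**Fact 2.2** (Dispersers [TUZ07]). *There are $D=\mathrm{polylog}(n)$ and a map $\rho:[n]\times[D]\to[h]$, computable in time $\mathrm{polylog}(n)$, with the following property. For every $B\subseteq[h]$ with $|B|\le h/4$, only $\tilde O(h)$ items $j$ have $\rho(j,i)\in B$ for all $i\in[D]$.*

Precisely, Ta-Shma, Umans, and Zuckerman construct, for every $k\le n$, an explicit bipartite graph with $n$ left vertices, left degree $D=\mathrm{polylog}(n)$, and $M=\Omega(kD/\log^3 n)$ right vertices, in which any $k$ left vertices have at least $3M/4$ neighbors (see also [Teu14, Theorem 4]).

To deduce the fact, choose $k=O(h\log^3n)$ so that $M\ge h$, and reduce the right vertices modulo $h$. Each residue has at least $M/(2h)$ preimages, so any $k$ items reach at least $h/2$ rows. If this choice of $k$ exceeds $n$, any map will do.

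## 3 Computing Frequency-Based Functions in Turnstile Streams

Section 3.1 reduces the problem to rows of bounded weight. Section 3.2 constructs the sketch for such rows, which is the main step. Section 3.3 gives the schemes, and Section 3.4 gives the applications.

### 3.1 Reduction to Light Rows

Give each item a weight $w_j$. For Theorem 1.1, let $w_j$ be one plus the number of updates to $j$. For Theorem 1.2, let $w_j=1+|f_j|$. In both cases $\sum_jw_j\le hv$. Define

$$V=4Dv,\qquad \Lambda_x=\sum_{(j,i):\,\rho(j,i)=x}w_j,\qquad B^*=\{x:\Lambda_x>V\}.$$

Since $\sum_x\Lambda_x\le Dhv$, we have $|B^*|\le h/4$. Call a row *crowded* if more than $V$ pairs $(j,i)$ map to it. Every crowded row lies in $B^*$. Crowdedness does not depend on the stream, and Verifier can test it by enumeration.

For each $i\in[D]$, *layout $i$* is an $h\times V$ array. Each uncrowded row $x$ holds the items with $\rho(j,i)=x$, in increasing order and one per cell. All other cells are vacant. Let $f^{(i)}(x,y)$ be the frequency of the item in cell $(x,y)$, or $0$ if the cell is vacant. The input induces a stream of updates to each $f^{(i)}$.

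Call $B\subseteq[h]$ *admissible* if it contains every crowded row. Given such a $B$, *assign* item $j$ to the first layout $i$ with $\rho(j,i)\notin B$. Let $I_i$ be the set of cells of layout $i$ that hold items assigned to it, and let $K$ be the set of unassigned items. Then

$$G(\mathbf f)=\sum_{j\in K}g(f_j)+\sum_{i=1}^D\ \sum_{(x,y)\in I_i}g\big(f^{(i)}(x,y)\big).\tag{1}$$

Verifier may not have room to store $B$. The next lemma shows that he does not need to.

**Lemma 3.1.** *Suppose that, after the input, Verifier reads the characteristic vector of an admissible set $B$ as a stream.*

*(a) There are polynomials $\chi_{i,y}$ of degree at most $Dh$, depending only on $B$, with $\chi_{i,y}(x)=\mathbb I\{(x,y)\in I_i\}$ for all $x\in[h]$. Verifier can evaluate all of them at a given $r$ in space $\tilde O(v)$.*

*(b) With $\tilde O(h)$ further help and $\tilde O(v)$ space, he can obtain $\sum_{j\in K}g(f_j)$ with soundness error $1/\mathrm{poly}(n)$. Completeness is perfect if $|B|\le h/4$.*

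*Proof.* (a) For $i'\le i$, define an array $z_{i,i'}$ that vanishes on the vacant cells of layout $i$. On a cell holding item $j$, its value is $\mathbb I\{\rho(j,i')\in B\}$ if $i'<i$, and $\mathbb I\{\rho(j,i)\notin B\}$ if $i'=i$.

Each entry depends on at most one bit of $B$. As each bit arrives, Verifier generates the resulting updates and maintains all the values $\tilde z_{i,i'}(r,y)$. Take $\chi_{i,y}=\prod_{i'\le i}\tilde z_{i,i'}(X,y)$.

(b) Prover lists the items of $K$ in increasing order, with claimed frequencies $f'_j\in[-F,F]$. By Fact 2.2, this takes $\tilde O(h)$ bits when $|B|\le h/4$. Let $\kappa_j$ indicate that $j$ is listed, and put $f'_j=0$ for unlisted items. Verifier uses Fact 2.1 to check that

$$\sum_j\Big[\Big(\kappa_j-\prod_{i=1}^D\mathbb I\{\rho(j,i)\in B\}\Big)^2+\kappa_j\,(f_j-f'_j)^2\Big]=0.$$

The $D+3$ vectors involved are all available as streams. The sum is a nonnegative integer below $q$. It vanishes exactly when the list is $K$ and all claimed frequencies are correct. Verifier adds up the values $g(f'_j)$ as he reads the list. ∎

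### 3.2 Merge-and-Reduce on Encoded Lists

We first represent counts so that addition becomes multiplication and $g$ has low degree.

**Lemma 3.2.** *There are a commutative $\mathbb F$-algebra $\mathcal A$ of dimension $O(\log^2n)$ and a unit $\tau\in\mathcal A$ with the following property. For every $g$, there is a polynomial $\Phi_g$ of degree $O(\log n)$ in the coordinates of $\mathcal A$ such that $\Phi_g(\tau^f)=g(f)$ for all integers $|f|\le F$.*

*Proof.* Let $p_1,\dots,p_k$ be the first $k$ primes, where $k$ is least such that their product exceeds $2F$. By Chebyshev's estimates, $k$ and $p_k$ are $O(\log n)$. Let

$$\mathcal A=\prod_{i=1}^k\mathbb F[T]/(T^{p_i}-1),\qquad \tau=(T,\dots,T).$$

For $u\in\mathcal A$, let $u[i,s]$ be the coefficient of $T^{s\bmod p_i}$ in its $i$th component. Then $\tau^f[i,s]=\mathbb I\{f\equiv s\pmod{p_i}\}$. By the Chinese remainder theorem, we can take $\Phi_g(u)=\sum_{s=-F}^Fg(s)\prod_{i=1}^k u[i,s]$. ∎

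**Lemma 3.3** (Main sketch). *Consider a stream of at most $m$ updates to an initially zero $h\times V$ array $z$. There are polynomials $Z_1,\dots,Z_V\in\mathcal A[X]$ of degree $O(h\log^3n)$, determined by the stream, such that*

$$Z_y(x)=\tau^{z(x,y)}\quad\text{for every column $y$ and every row $x$ that receives at most $V$ updates.}$$

*Given $r\in\mathbb F$, all the values $Z_y(r)$ can be computed in one pass using $\tilde O(V)$ space.*

*Proof.* We define the objects involved, and then check correctness, size, degree, and space.

**Lists.** Identify the columns with distinct strings in $\{0,1\}^b$, where $b=\lceil\log_2V\rceil$. The polynomial

$$\mathrm{eq}(a,a')=\prod_{i=1}^b\big(a_ia'_i+(1-a_i)(1-a'_i)\big)$$

tests equality of Boolean strings. A *list* $L$ is a sequence of pairs $(a,u)$, each with a *key* $a\in\mathbb F^b$ and a *value* $u\in\mathcal A$. Define the lookup

$$L\langle a'\rangle=1+\sum_{(a,u)\in L}\mathrm{eq}(a,a')\,u .$$

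We say that $L$ *represents* a vector $\xi\in\mathbb Z^V$ if its keys are Boolean and $L\langle y\rangle=\tau^{\xi_y}$ for every column $y$. The empty list represents $0$. Appending pairs $(0,0)$ does not change what a list represents.

Let $L_0*L_1$ consist of $L_0$ followed by the pairs $(a,\,u\cdot L_0\langle a\rangle)$ for $(a,u)\in L_1$. For Boolean $a$ and $y$, we have $\mathrm{eq}(a,y)L_0\langle a\rangle=\mathrm{eq}(a,y)L_0\langle y\rangle$. So if the keys of $L_1$ are Boolean, then

$$(L_0*L_1)\langle y\rangle=L_0\langle y\rangle+L_0\langle y\rangle\big(L_1\langle y\rangle-1\big)=L_0\langle y\rangle\,L_1\langle y\rangle .$$

Thus, if $L_0$ and $L_1$ represent $\xi_0$ and $\xi_1$, then $L_0*L_1$ represents $\xi_0+\xi_1$.

A *polynomial list* has keys in $\mathbb F[X]^b$ and values in $\mathcal A[X]$. Lookups and $*$ are defined by the same formulas. Linear combinations with coefficients in $\mathbb F[X]$ are taken entrywise, on both keys and values, after padding with $(0,0)$ to a common length. All these operations commute with substituting a field element for $X$.

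**Capacities and groups.** Let $J=\max\{1,\lceil\log_2m\rceil\}$ and $\gamma=1+1/J$, so that $\gamma^J<3$. The set of *capacities* is

$$\mathcal T=\{0,V\}\cup\{\lfloor\gamma^i\rfloor: i\ge0,\ \gamma^i\le V\}.$$

It has $O(\log^2n)$ elements. For an integer $0\le\mu\le V$, let $\mu^+$ be the least capacity that is at least $\mu$. Then $\mu^+\le\gamma\mu$. For $t,s\in\mathcal T$, let $\mathrm{sel}_{t,s}$ be the univariate polynomial of degree at most $t$ with

$$\mathrm{sel}_{t,s}(\mu)=\mathbb I\{\mu^+=s\}\qquad(\mu=0,1,\dots,t).$$

Put $\lambda=h/V$, which may be less than $1$. For each capacity $t\ge1$, split the rows into consecutive *$t$-groups* of size $\lceil\lambda t\rceil$, the last possibly smaller. There are at most $\lceil V/t\rceil\le2V/t$ such groups. The Lagrange polynomials of a $t$-group have degree at most $\lambda t$.

**The construction.** Pad the stream with blank tokens to length $2^J$, and consider the binary tree of its dyadic segments. For a segment $\omega$, let $\mu_\omega(x)$ be the number of its updates to row $x$. Let $z_\omega(x,\cdot)\in\mathbb Z^V$ be their net effect. If $S$ is the $1$-group containing $x$, put

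$$N_{\omega,x}=\sum_{x'\in S}\mu_\omega(x')\,\delta_{x',S}.$$

This polynomial depends on $x$ only through $S$. It has degree at most $\lambda$, and $N_{\omega,x}(x)=\mu_\omega(x)$.

We now define a polynomial list $L_{\omega,t,x}$ for each segment $\omega$, capacity $t$, and row $x$. For $t=0$, it is empty. For $t\ge1$, it depends on $x$ only through the $t$-group $S$ containing $x$.

If $\omega$ is a single update that adds $\Delta$ to cell $(x',y)$ with $x'\in S$, the list has the one entry $\big(y,\,(\tau^\Delta-1)\delta_{x',S}\big)$. For every other leaf, it is empty. If $\omega$ has children $\omega_0$ and $\omega_1$, set

$$L_{\omega,t,x}=\sum_{x'\in S}\ \sum_{(t_0,t_1)}\delta_{x',S}\cdot\mathrm{sel}_{t,t_0}(N_{\omega_0,x'})\cdot\mathrm{sel}_{t,t_1}(N_{\omega_1,x'})\cdot\big(L_{\omega_0,t_0,x'}*L_{\omega_1,t_1,x'}\big).\tag{2}$$

The inner sum is over pairs of capacities with $t_0,t_1\le t$ and $t_0+t_1\le\gamma t$.

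**Correctness.** We claim that *if $\mu_\omega(x)\le t$, then substituting $X=x$ in $L_{\omega,t,x}$ gives a list that represents $z_\omega(x,\cdot)$.*

This is immediate for $t=0$ and for leaves. Otherwise, substitute $X=x$ in (2). Only the terms with $x'=x$ survive. The numbers $\mu_0=\mu_{\omega_0}(x)$ and $\mu_1=\mu_{\omega_1}(x)$ are at most $t$, so the selectors vanish except at $(t_0,t_1)=(\mu_0^+,\mu_1^+)$, where both equal $1$.

This pair does occur in the sum. We have $\mu_0^+,\mu_1^+\le t$ because $t$ is a capacity, and $\mu_0^++\mu_1^+\le\gamma(\mu_0+\mu_1)\le\gamma t$. By induction, the two lists in this term represent $z_{\omega_0}(x,\cdot)$ and $z_{\omega_1}(x,\cdot)$. Their product represents the sum, which proves the claim.

**Length and degree.** Define $\beta_0=1$ and $\beta_{d+1}=\gamma(\beta_d+3bd)+3$. We claim that, for a segment at height $d$, the list $L_{\omega,t,x}$ has

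- length at most $\gamma^dt$;
- keys of degree at most $3d\lambda t$;
- values of degree at most $\beta_d\lambda t$.

These bounds hold at the leaves. Assume them at height $d$, and consider one product in (2). Its length is at most $\gamma^d(t_0+t_1)\le\gamma^{d+1}t$. Its keys are keys of the two factors, so they have degree at most $3d\lambda t$.

Each new value has the form $u\cdot L_0\langle a\rangle$, where $L_0$ is the first factor and $(a,u)$ comes from the second. Its degree is at most

$$\beta_d\lambda t_1+\beta_d\lambda t_0+b\,(3d\lambda t_0+3d\lambda t_1)=(\beta_d+3bd)\,\lambda(t_0+t_1)\le\gamma(\beta_d+3bd)\,\lambda t.$$

The values copied from $L_0$ also satisfy this bound. Finally, each of the three scalar factors in (2) has degree at most $\lambda t$. They add at most $3\lambda t$ to the degrees of keys and values. Summing the terms increases neither length nor degree, so the claim holds at height $d+1$.

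Unrolling the recurrence gives $\beta_J\le\gamma^J\big(1+J(3bJ+3)\big)=O(\log^3n)$.

Since $\lambda V=h$, there is just one $V$-group. Let $L$ be its list at the root, and put $Z_y=L\langle y\rangle$. This polynomial has degree at most $(\beta_J+3bJ)h=O(h\log^3n)$. It takes the required values by the correctness claim.

**Space.** The *summary* of $\omega$ consists of the evaluations at $X=r$ of $N_{\omega,x}$, once per $1$-group, and of $L_{\omega,t,x}$, once per capacity $t\ge1$ and $t$-group. For each $t$, the lists have at most $(2V/t)\cdot3t=6V$ entries in total. An entry takes $O(\log^3n)$ bits. Hence a summary takes $\tilde O(V)$ bits.

The summary of a leaf is computed directly. The summary of an internal node is obtained from those of its children, using $N_{\omega,x}=N_{\omega_0,x}+N_{\omega_1,x}$ and adding up (2) term by term at $X=r$. The Lagrange polynomials and selectors are evaluated on demand.

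Verifier merges two siblings as soon as both are complete, and then discards them. He thus holds $O(J)$ summaries at any time. The summary of the root yields every $Z_y(r)$. ∎

### 3.3 Schemes for Frequency-Based Functions

#### 3.3.1 The optimal scheme: proof of Theorem 1.1

Let $Z^{(i)}_y$ be the polynomials given by Lemma 3.3 for layout $i$. Using the masks of Lemma 3.1 for $B=B^*$, define

$$P(X)=\sum_{i=1}^D\sum_{y=1}^V\chi_{i,y}(X)\,\Phi_g\big(Z^{(i)}_y(X)\big)\in\mathbb F[X].$$

Its degree is $O(Dh+h\log^4n)=\tilde O(h)$.

If $x\in B^*$, then $\chi_{i,y}(x)=0$ for all $i$ and $y$. If $x\notin B^*$, then row $x$ receives at most $\Lambda_x\le V$ updates in each layout, so $\Phi_g(Z^{(i)}_y(x))=g(f^{(i)}(x,y))$. By (1),

$$G(\mathbf f)=\sum_{j\in K}g(f_j)+\sum_{x\in[h]}P(x).\tag{3}$$

This holds in $\mathbb F$, and it determines the integer $G(\mathbf f)<q$.

*Stream processing.* Verifier draws $r\in\mathbb F$ uniformly and runs Lemma 3.3 on each layout. He keeps the sketch of $\mathbf f$ required by Lemma 3.1(b). He also maintains the fingerprint $\sum_x\Lambda_xr^x$: initially all weights are $1$, and an update to item $j$ adds $\sum_ir^{\rho(j,i)}$.

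*Help message.* Prover sends claimed row weights $\Lambda'_1,\dots,\Lambda'_h\in\{0,\dots,Dhv\}$, which define $B=\{x:\Lambda'_x>V\}$. She then sends the proof for Lemma 3.1(b). Last come the coefficients of a polynomial $P'$, within the above degree bound, that she claims is $P$.

*Verification and output.* Verifier checks that $B$ is admissible and that $\sum_x\Lambda'_xr^x$ matches his fingerprint. He runs both parts of Lemma 3.1, and uses the values $\chi_{i,y}(r)$ and $Z^{(i)}_y(r)$ to compute $P(r)$. While reading $P'$, he computes $P'(r)$ and $\sum_xP'(x)$. He rejects if any check fails or if $P'(r)\ne P(r)$. Otherwise he outputs the right-hand side of (3), with $P'$ in place of $P$.

*Error probability.* An honest Prover has $B=B^*$ and $|B|\le h/4$, so completeness is perfect.

For soundness, fix any message. If $\Lambda'\ne\Lambda$, the fingerprints agree with probability at most $h/q$. If $\Lambda'=\Lambda$, then $B=B^*$ and (3) applies. An incorrect output then requires either a failure of Lemma 3.1(b), or $P'\ne P$ together with $P'(r)=P(r)$. The polynomial $P$ does not depend on $r$, so the latter event has probability $\tilde O(h)/q$. The total error is $1/\mathrm{poly}(n)$.

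*Help and verification costs.* All three parts of the message have length $\tilde O(h)$. The space is $\tilde O(DV)=\tilde O(v)$. This proves Theorem 1.1. ∎

**Remark.** Verifier runs in polynomial time. So does Prover, who can obtain $P$ by running Verifier's computation at $\deg P+1$ points and interpolating.

#### 3.3.2 Handling longer streams: proof of Theorem 1.2

The degree in Lemma 3.3 grows with the number of updates, even when they cancel. We replace that lemma by a linear sketch. Now $w_j=1+|f_j|$, so every row outside $B^*$ has $\ell_1$-norm at most $V$ in every layout. We may take $F=W$.

**The ring.** Let $\mathbb Z_2$ denote the $2$-adic integers. Let $\mathcal O=\mathbb Z_2[\theta]/(\varphi)$, where $\varphi$ is monic and irreducible modulo $2$, and its degree is a sufficiently large multiple of $\log n$. This ring has no $2$-torsion, $\mathcal O/2\mathcal O$ is a field, and every element outside $2\mathcal O$ is a unit.

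Let $\Omega\subset\mathcal O$ consist of the elements whose coordinates in the power basis are all $0$ or $1$. Identify the rows with distinct elements of $\Omega$. Their differences are units, so Lagrange polynomials, the extensions $\tilde z$, and Lemma 3.1(a) all carry over to $\mathcal O$.

Fix $e=O(\log n)$ with $2^e>n(4F^2+\max g)$. Verifier will compute modulo $2^{O(\log n)}$, so each ring element takes $O(\log^2n)$ bits.

Identity testing also carries over. Suppose $U\in\mathcal O[X]$ is nonzero modulo $2^e$. Then $U(r)\equiv0\pmod{2^e}$ for at most $\deg U$ points $r\in\Omega$. To see this, divide $U$ by the largest power of $2$ dividing all its coefficients, and reduce modulo $2$.

**Counters.** A *counter* is a pair $(C,\ell)$ with $C\subseteq[V]$ and $1\le\ell=O(\log n)$. On row $x$ of an array $z$, its *reading* is $s_x\bmod2^\ell$, where $s_x=\sum_{y\in C}z(x,y)$. Its *price* is $2^\ell$.

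**Lemma 3.4.** *For each counter there are polynomials $A_0,\dots,A_{\ell-1}\in\mathcal O[X]$ of degree at most $4eh$, determined by $z$, such that $A_a(x)$ is congruent modulo $2^e$ to bit $a$ of the reading on row $x$. Given $r\in\Omega$, their values at $r$ modulo $2^e$ can be computed in space $\tilde O(2^\ell)$ from a stream of any length.*

*Proof.* In any commutative ring, repeated squaring shows that

$$u\equiv u'\pmod{2^k}\quad\Longrightarrow\quad u^{2^t}\equiv u'^{\,2^t}\pmod{2^{k+t}}\qquad(k\ge1,\ t\ge0).\tag{4}$$

Split the rows into at most $2^\ell$ groups of size at most $\lceil h/2^\ell\rceil$. Fix a group $S$ and take variables $(Y_x)_{x\in S}$. Following Witt, put $\Gamma_a=\sum_{x\in S}s_xY_x^{2^a}$, and define $c_0,c_1,\ldots\in\mathbb Q[Y]$ recursively by

$$\Gamma_a=\sum_{t=0}^a2^t\,c_t^{\,2^{a-t}}.\tag{5}$$

Then $\deg c_a\le2^a$.

The coefficients of $c_a$ are integers. This is clear for $a=0$. For the induction step, let $\phi$ be the substitution $Y_x\mapsto Y_x^2$, so that $\phi(c)\equiv c^2\pmod2$ for every $c\in\mathbb Z[Y]$. By (4),

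$$\Gamma_a=\phi(\Gamma_{a-1})=\sum_{t<a}2^t\phi(c_t)^{2^{a-1-t}}\equiv\sum_{t<a}2^tc_t^{\,2^{a-t}}\pmod{2^a}.$$

Hence $c_a$ is integral.

Substitute $Y_x=\delta_{x,S}(X)$ to obtain $\Gamma_{a,S}$ and $c_{a,S}$ in $\mathcal O[X]$. For $a<\ell$, we have $\deg c_{a,S}\le2^ah/2^\ell\le h$. At a row $x\in S$, each $c_{t,S}(x)$ is an integer. By (4) and (5),

$$s_x\equiv\sum_{t\le a}2^t\,\big(c_{t,S}(x)\bmod2\big)\pmod{2^{a+1}}.$$

So the parity of $c_{a,S}(x)$ is bit $a$ of the reading.

Let $M(Y)=\sum_{k=e}^{2e-1}\binom{2e-1}{k}Y^k(1-Y)^{2e-1-k}$. Since $Y^e$ divides $M$ and $(1-Y)^e$ divides $1-M$, this polynomial sends every integer to its parity, modulo $2^e$. Therefore

$$A_a=M\Big(\sum_Sc_{a,S}\sum_{x\in S}\delta_{x,[h]}\Big)$$

has the required values and degree.

Verifier maintains $\Gamma_{a,S}(r)$ modulo $2^{e+\ell}$ for all $a<\ell$ and all groups $S$. These quantities are linear in $z$ and take $\tilde O(2^\ell)$ space. Afterwards he recovers $c_{a,S}(r)$ modulo $2^e$ in order of increasing $a$. By (4), the earlier values determine each term with $t<a$ in (5) modulo $2^{e+a}$. He thus learns $2^ac_{a,S}(r)$ modulo $2^{e+a}$, which determines $c_{a,S}(r)$ modulo $2^e$. This suffices to evaluate $A_a(r)$. ∎

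**Decoding.** Put $\ell^*=\lceil\log_2V\rceil+2$, so that $4V\le2^{\ell^*}<8V$. For each $\ell\in[\ell^*]$, let $\mathcal F_\ell$ be a family of functions on the columns, under which any two distinct columns collide with probability at most $2^\ell/(16V)$.

A *draw* consists of $R$ independent uniform members of each $\mathcal F_\ell$. Given a draw, the *counters of column $y$* are the pairs $(\pi^{-1}(\pi(y)),\ell)$, where $\pi$ ranges over the functions drawn from $\mathcal F_\ell$ and $\ell\in[\ell^*]$.

**Lemma 3.5.** *There is a rule that maps the readings of the counters of column $y$ to a guess in $[-F,F]$, with the following guarantee. For any fixed row $\xi\in\mathbb Z^V$ with $\|\xi\|_1\le V$ and $|\xi_y|\le F$, the guess equals $\xi_y$ with probability at least $1-\ell^*\exp(-R/8)$ over the draw.*

*Proof.* The rule guesses $\xi_y\bmod2^\ell$ for $\ell=1,2,\dots,\ell^*$ in turn. The previous guess leaves two candidates, which differ by $2^{\ell-1}$. Each level-$\ell$ reading votes for the candidate that is cyclically closer to it modulo $2^\ell$, and the majority wins. Ties are broken in a fixed way. At the end, the rule outputs the representative in $[-2^{\ell^*-1},2^{\ell^*-1})$, or $0$ if that representative lies outside $[-F,F]$.

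The other columns in a level-$\ell$ counter have expected total absolute value at most $2^\ell/16$. By Markov's inequality, this total is less than $2^{\ell-2}$ with probability at least $3/4$. In that case the reading votes correctly, provided the previous guess was correct. By Hoeffding's inequality, a strict majority of the $R$ readings have this property except with probability $\exp(-R/8)$. A union bound over $\ell$ finishes the proof. ∎

Call a draw *good* if the guess is correct for every cell, in every layout, whose row lies outside $B^*$. For a suitable $R=O(\log n)$, a union bound shows that a random draw is good with probability $1-1/\mathrm{poly}(n)$.

For any draw, good or not, a guess is a function of at most $R(\ell^*)^2=\tilde O(1)$ bits. Write the guess, and $g$ of the guess, as multilinear polynomials in these bits with integer coefficients. Verifier can evaluate these polynomials in polylogarithmic space by summing over the Boolean cube.

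Substitute the polynomials of Lemma 3.4 for the bits. This gives $E_{i,y},E'_{i,y}\in\mathcal O[X]$ of degree $\tilde O(h)$. Modulo $2^e$, their values at $x$ are the guess for $f^{(i)}(x,y)$ and $g$ of that guess, respectively. Define

$$P=\sum_{i,y}\chi_{i,y}\,E'_{i,y},\qquad Q=\sum_{i,y}\chi_{i,y}\,\big(\tilde f^{(i)}(X,y)-E_{i,y}\big)^2 .$$

Modulo $2^e$, the sum $\sum_xQ(x)$ is the total squared error of the guesses for the assigned items. This total is less than $2^e$, so the sum vanishes exactly when all those guesses are correct. In that case, $\sum_xP(x)$ gives the second term of (1), which is also less than $2^e$.

*Stream processing.* Verifier draws $r\in\Omega$ uniformly. He maintains all the values $\tilde f^{(i)}(r,y)$ and the sketch for Lemma 3.1(b). In each layout he runs Lemma 3.4 on a collection of counters that is specified below.

*Help message.* Prover sends a set $B$, which is $B^*$ if she is honest, and the proof for Lemma 3.1(b). In part (a), she then names a good draw. In part (b), the draw is the seed that she sent before the stream. Finally, she sends claimed versions of $P$ and $Q$ modulo $2^e$.

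*Verification and output.* Verifier checks that $B$ is admissible and runs Lemma 3.1. He tests both polynomials at $r$, and checks that the claimed $Q$ sums to zero over the rows. He then outputs the value given by (1).

*Error probability.* An honest Prover with a good draw always succeeds. A good draw always exists, and a random one is good with probability $1-1/\mathrm{poly}(n)$. This gives each of the completeness claims.

For soundness, fix any admissible $B$ and any draw. A false polynomial passes its test with probability at most $\tilde O(h)/|\Omega|$. If both polynomials are correct, the check on $Q$ certifies every guess that is used. Together with Lemma 3.1(b), this gives soundness error $1/\mathrm{poly}(n)$.

*Help and verification costs.* The help is $\tilde O(h)$. The space is $\tilde O(v+\Pi)$, where $\Pi$ is the total price of the counters kept in one layout. It remains to choose the families and bound $\Pi$.

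For part (b), let $\mathcal F_\ell$ be a universal family [CW79] with range size $\lceil16V/2^\ell\rceil$. Each member has an $O(\log n)$-bit description, so the seed has polylogarithmic length. Verifier keeps a level-$\ell$ counter for each bucket of each function drawn from $\mathcal F_\ell$. One function contributes price at most $2^\ell\lceil16V/2^\ell\rceil\le24V$. Hence $\Pi\le24R\ell^*V=\tilde O(v)$.

For part (a), the draw arrives only after the stream. Verifier therefore keeps a counter for each bucket of *every* member of $\mathcal F_\ell$, and we use small families.

- If $2^\ell\le\sqrt V$, let $\mathcal F_\ell$ contain only the identity map. The price is $V2^\ell\le V^{3/2}$.
- Otherwise, choose a prime $p$ between $16bV/2^\ell$ and $32bV/2^\ell$. View each column as a string $y\in\{0,1\}^b$, and use the maps $y\mapsto\sum_{k=1}^by_k\alpha^{k-1}\bmod p$ for $\alpha\in\mathbb F_p$. Two distinct columns collide for fewer than $b$ values of $\alpha$, as required. The price is at most $p^22^\ell=O(b^2V^2/2^\ell)=O(b^2V^{3/2})$.

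Hence $\Pi=\tilde O(v^{3/2})$. For $W=O(n)$, taking $h=\Theta(n^{3/5})$ and $v=\Theta(n^{2/5})$ balances the two costs. This proves Theorem 1.2. ∎

### 3.4 Special Instances and Applications

*Proof of Corollary 1.3.* Apply Theorem 1.1 with $v$ increased by a constant factor.

For $F_0$, take $g(s)=\mathbb I\{s\ne0\}$.

To decide whether a multiset $X$ is contained in a multiset $Y$, treat the elements of $Y$ as increments and those of $X$ as decrements. Inclusion holds exactly when $G(\mathbf f)=0$ for $g(s)=\mathbb I\{s<0\}$.

For $F_\infty$, observe that Verifier does not need $g$ until the stream has ended. Prover first names a value $t\in[-F,F]$, and the parties then use

$$g(s)=\mathbb I\{s=t\}+(n+1)\,\mathbb I\{s>t\}.$$

We have $\max_jf_j=t$ exactly when $1\le G(\mathbf f)\le n$.

The matching lower bounds are those of [CCMT14]. ∎

The same reductions apply to Theorem 1.2, and give its bounds for these problems on streams of unbounded length.

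## 4 Conclusions and Open Problems

For streams of length $O(n)$, Theorem 1.1 determines the tradeoff between proof length and space for general frequency-based functions, up to polylogarithmic factors. Neither prescience nor public randomness is needed to reach it.

One gap remains for streams of unbounded length with $\|\mathbf f\|_1=O(n)$. If all help must follow the stream, we prove only $\tilde O(n^{3/5})$, against a lower bound of $\Omega(\sqrt n)$. Can the seed be removed from Theorem 1.2(b)?

We have also made no attempt to reduce the logarithmic factors, and the verifier of Theorem 1.2, as described, takes quasi-polynomial time. It would be useful to have versions of these schemes whose overheads are close to those of the sum-check scheme for $F_2$.
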